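\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Isharp}{I^{\sharp}}
\newcommand{\Csharp}{C^{\sharp}}
\DeclareMathOperator{\Cone}{Cone}

\title{Instantons and Khovanov homology for webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

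\begin{document}
\maketitle

\begin{abstract}
The spectral sequence of Kronheimer and Mrowka, from $F_5$ Khovanov homology to instanton homology with local coefficients, is extended from links to spatial trivalent graphs. For a web with a perfect matching, the $E_2$ page is a combinatorial invariant of the pair, and the abutment is the instanton homology of the web. For an arbitrary web there is a version whose $E_2$ page depends on no choices. Both come from an exact triangle that identifies the cone of a crossing change with a web.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Local coefficients and webs}

Let $\F$ be the field of two elements, let $\cR=\F[T_0^{\pm1},T_1^{\pm1},T_2^{\pm1},T_3^{\pm1}]$, and put
\[
\begin{gathered}
p(a,b,c)=abc+ab^{-1}c^{-1}+a^{-1}bc^{-1}+a^{-1}b^{-1}c,\\
P=p(T_1,T_2,T_3),\qquad Q=\sum_{j=0}^3(T_j^2+T_j^{-2}),\qquad \delta=T_0^2+T_0^{-2}.
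\end{gathered}
\]
Let $F_5$ be Khovanov's Frobenius system \cite{Kh} in characteristic $2$. Its ground ring is $R_5=\F[h,t]$ and its algebra is $A=R_5[x]/(x^2+hx+t)$. We make $\cR$ an $R_5$-algebra by $h\mapsto P$, $t\mapsto Q$. The main theorem of Kronheimer and Mrowka's paper \cite{KM-BN} provides, for every link $K\subset\R^3$, a spectral sequence
\begin{equation}\label{eq:KM}
\HH(\bar K;F_5\otimes\cR)\implies \Isharp(K;\Gamma).
\end{equation}
Here $\bar K$ is the mirror image, and $\Gamma$ is a local system of $\cR$-modules defined by holonomy.

The right-hand side also makes sense when $K$ is a \emph{web}, that is, an embedded trivalent graph. We allow loops, multiple edges and vertexless circles, and we attach the variable $T_0$ to every edge. Setting $T_0=1$ gives the version in which the edges carry no variable. The introduction to \cite{KM-BN} ends by asking whether \eqref{eq:KM}, or any specialization of it, extends to webs, with a combinatorial invariant of spatial graphs on the left.

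The closest result that we know is due to Xie \cite{Xie}. For a connected \emph{bipartite} web, he constructs a spectral sequence from a pointed $\mathfrak{sl}_3$ homology to $\Isharp(K)$ with \emph{constant} coefficients. Work on functoriality and on equivariant skein triangles \cite{BHL,ISST,DS} concerns links. In this paper we treat all webs, with local coefficients, by a construction that reduces to \eqref{eq:KM} when there are no vertices.

\subsection{A spectral sequence for matched webs}

Let $\beta_0$ be the tangle of two vertical strands, and let $\e$ be the other crossingless tangle with the same ends. Consider the complex
\begin{equation}\label{eq:Pi}
\Pi=\bigl(\,\beta_0\xrightarrow{\ s\ }\e\xrightarrow{\ y\ }\e\xrightarrow{\ s\ }\beta_0\,\bigr),
\end{equation}
where $s$ is a saddle and $y$ is the sum of a dot on the upper arc and a dot on the lower arc. This is Hogancamp's quasi-projector $Q_2$ \cite{Hog}. It is also the complex that Ito and Yoshida \cite{IY} assign to a double point.

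Let $M$ be a perfect matching of a web $K$. In a diagram of $K$, replace each edge of $M$ by two parallel strands, insert one copy of $\Pi$ across each such pair, and form the Khovanov complex. We write $\HH(K,M;F_5)$ for its homology. Up to an overall shift of bigrading, it is an isotopy invariant of $(K,M)$. This is essentially contained in \cite{Hog,IY}, and a short proof is given in section~\ref{sec:comb}.

\begin{theorem}\label{thm:main}
For a web $K\subset\R^3$ with a perfect matching $M$, there is a spectral sequence of $\cR$-modules
\[
E_2=\HH(\bar K,M;\,F_5\otimes\cR)\implies \Isharp(K;\Gamma).
\]
The same holds after any base change $\sigma:\cR\to\cS$, with $\Gamma_\sigma=\Gamma\otimes_\sigma\cS$ in place of\/ $\Gamma$.
\end{theorem}

For a link, $M$ is empty and this is \eqref{eq:KM}. By Petersen's theorem, a matching exists whenever the underlying graph has no cut edge, and in particular whenever it is bipartite. The base changes of \cite[\S1.3]{KM-BN} give versions for graded and filtered Bar-Natan homology.

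\subsection{Arbitrary webs}

Call a set $M$ of edges \emph{odd} if every vertex meets it in one or three half-edges. Vertexless circles are never included in $M$. Let $r(M)$ be the number of vertices that meet $M$ three times. The definition of $\HH(K,M;F_5)$ extends to odd sets.

Every web has a canonical odd set, consisting of all the edges that have endpoints, and for this set we write simply $\HH(K;F_5)$. It is a finitely generated counterpart of the $SO(3)$ homology of Cooper, Hogancamp and Krushkal \cite{CHK}. Let $\Csharp$ denote the complex that computes $\Isharp$.

\begin{theorem}\label{thm:all}
For any web $K\subset\R^3$, any odd set $M$ and any base change $\sigma$, there is a spectral sequence with $E_2=\HH(\bar K,M;F_5\otimes\cS)$ that abuts to the homology of
\[
\Csharp(K;\Gamma_\sigma)\otimes\Cone\bigl(\sigma(\delta):\cS\to\cS\bigr)^{\otimes r(M)}.
\]
In particular, if $\sigma(T_0)=1$ and $K$ has $v$ vertices, there is a spectral sequence
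\[
\HH(\bar K;\,F_5\otimes\cS)\implies\Isharp(K;\Gamma_\sigma)^{\oplus 2^v}.
\]
\end{theorem}

Sending every $T_j$ to $1$ gives constant coefficients on one side and $h=t=0$ on the other. We denote both by $\F$.

\begin{corollary}\label{cor:rank}
For every web $K$ and odd set $M$,
\[
\dim\HH(\bar K,M;\F)\ge 2^{r(M)}\dim\Isharp(K;\F).
\]
If $K$ is an embedded theta graph and $M$ is one of its edges, then $\dim\HH(K,M;\F)\ge4$, with equality if and only if $K$ is isotopic to the planar theta graph.
\end{corollary}

\begin{remarks}
(i) The $E_2$ page does depend on $M$. For a knot with a bigon inserted, one matching leads to the Jones polynomial as Euler characteristic and another to the $2$-colored Jones polynomial, in each case up to a fixed factor.

(ii) One would like a single spectral sequence with both a choice-free $E_2$ page and abutment exactly $\Isharp(K;\Gamma)$. We do not obtain this. In particular, we cannot remove the factor $2^{r(M)}$ when $K$ has no perfect matching. We also make no claim about the invariance of the pages after $E_2$.
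\end{remarks}

\subsection{A triangle for crossing changes}

Let $\beta_n$ be the $2$-braid with $n$ half-twists, so that $\beta_1$ is a positive crossing when both strands point upward. Let $Z$ be the planar tree with the same four ends and two vertices, one joined to the two upper ends and one to the two lower ends.

The trace of the crossing change from $\beta_{-1}$ to $\beta_1$ has a double point. After blowing up, it defines two maps $f_0$ and $f_\epsilon$, according to whether $w_2$ of the bundle is zero or dual to the exceptional sphere \cite[\S4.3]{KM-BN}.

\begin{theorem}\label{thm:triangle}
Let $K_-$, $K_+$ and $K_Z$ be webs in $\R^3$ that agree outside a ball and meet it in $\beta_{-1}$, $\beta_1$ and $Z$. Then $\Csharp(K_Z;\Gamma)$ is chain-homotopy equivalent to the cone of
\[
f_0+T_0^{-1}f_\epsilon:\Csharp(K_-;\Gamma)\to\Csharp(K_+;\Gamma).
\]
\end{theorem}

The statement is suggested by Seidel's triangle for a Dehn twist \cite{Seidel}. Different triangles, for the $SO(3)$ homology of webs, are proved in \cite{KM-triangles}. Our proof reduces the exterior of the ball to four models. It then treats the models by giving some edges independent variables, so that exactness becomes a question of divisibility.

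\section{Instanton homology for webs}\label{sec:review}

\subsection{The chain complex}

Let $K\subset S^3$ be a web with at least one vertex. We use the $SU(2)$ theory of \cite[\S2]{KM-BN}, in which the marking region is the whole manifold. Label each edge of $K$ by a variable, allowing repetitions. Holonomy along the edges defines a local system over the ring of Laurent polynomials in the labels, and hence a $\Z/2$-graded free module $C(K)$ with an operator $\partial$.

By \cite[\S2.3]{KM-BN}, $\partial^2$ is a sum over the vertices, each term depending only on the three labels there. In all our examples these terms cancel in pairs. We write $I(K)$ for the homology.

From now on $T=T_0$, and an edge has label $T$ unless we say otherwise. Let $\theta$ be a planar theta graph near infinity, labelled $T_1,T_2,T_3$. For a web $K\subset\R^3$, by definition,
\[
\Csharp(K;\Gamma)=C(K\sqcup\theta).
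\]

Foams with labelled facets induce chain maps. An instanton is weighted by the monomial given by its curvature integrals, times a fixed monomial that accounts for framings. For cobordisms of links we normalize the latter as in \cite[\S2.4]{KM-BN}. For the other elementary foams below we fix any normalization, and for composites we take the product. We write $\doteq$ for equality up to a unit or an isomorphism.

None of our foams has tetrahedral points. A bubble therefore costs at least two dimensions, and no bubbling occurs in regular moduli spaces of dimension at most one, parametrized or not.

Our coefficient rings have finite global dimension, so an acyclic $\Z/2$-graded complex of finitely generated free modules is contractible. Acyclicity is therefore preserved by base change and by tensor products.

\subsection{Known properties}\label{subsec:known}

We use the following six facts.

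\begin{enumerate}
\item[(P1)] \emph{Bridges.} If some $2$-sphere meets $K$ transversely in one point, there are no flat connections, and we can take $C(K)=0$.

\item[(P2)] \emph{The operator $w_2$} \cite[\S3.1]{KM-BN}. The second Stiefel--Whitney class of the basepoint bundle acts on $I(K)$. If $K$ has a split planar theta component with labels $a,b,c$, it acts as $p(a,b,c)$.

\item[(P3)] \emph{Double points} \cite[\S\S4.3--4.4]{KM-BN}. Fix a scalar $\xi$. At each double point of facets labelled $T$, blow up and take the term with $w_2=0$ plus $\xi$ times the term with $w_2=\epsilon$. Then a positive twist move or a finger move multiplies the induced map by $\delta+\xi w_2$. A negative twist move leaves it unchanged.

\item[(P4)] \emph{Unlinks} \cite[\S5]{KM-BN}. For an oriented $n$-component unlink, $\Isharp$ is canonically $V^{\otimes n}$, where $V=\cR[x]/(x^2+Px+Q)$. Disks bounding the components give the element $1$, and a dot acts as $x$. Oriented saddles act by the multiplication $m$ and comultiplication $\Delta$ of $F_5\otimes\cR$.

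\item[(P5)] \emph{Skein triangles} \cite[\S\S6.2--6.3]{KM-BN}, \cite[\S7]{KM-unknot}. For webs that differ in a ball, the saddles
\begin{equation}\label{eq:skein}
\beta_{-1}\to\beta_0\to\e\to\beta_{-1},\qquad \beta_0\to\beta_1\to\e\to\beta_0
\end{equation}
form exact triangles. More precisely, two consecutive saddles and the standard null-homotopy of their composite form an acyclic total complex.

\item[(P6)] \emph{Excision} \cite[Proposition 4.2]{KM-jsharp}, \cite[Proposition 3.3]{KM-def}, as used in \cite[\S2.6]{KM-BN}. Suppose a $2$-sphere meets $K$ transversely in three points. Let $K'$ and $K''$ be obtained by collapsing one side or the other to a vertex. An excision cobordism, which is a product away from the two new vertices, induces a homotopy equivalence $C(K')\otimes C(K'')\to C(K)$.
\end{enumerate}

In \cite{KM-BN}, (P3) is stated for cobordisms of links, with $w_2$ replaced at the last step by its value $P$. The proofs of (P3) and (P5) are gluing arguments in a ball. They do not involve the vertices or the labels outside that ball, and we use them in this generality.

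\subsection{Three small webs}\label{subsec:small}

The complement of a planar web has free fundamental group. For the three webs below, the conditions that the meridians be traceless say that certain unit vectors in $\R^3$ are orthogonal. These conditions are transverse, so the critical sets are Morse--Bott.

For a planar theta graph the critical set is a point, so the complex has rank one. For a split union of two such graphs it is $SO(3)$, and we perturb so as to have generators $\alpha_0,\dots,\alpha_3$ of Morse indices $0,\dots,3$.

Finally, let $N$ be a planar $4$-cycle with two opposite edges doubled. Its critical set is a circle, parametrized by the angle between the frames at the two bigons. So we can take $C(N)$ to have one generator of each parity.

\section{The combinatorial homology}\label{sec:comb}

\subsection{The four-term complex}

We work in Bar-Natan's category of crossingless tangles and dotted cobordisms \cite{BN}, over $R_5$. A dot and $h$ have degree $2$, and $t$ has degree $4$. The morphisms between two tangles form a shifted copy of $A^{\otimes c}$, where $c$ is the number of circles in their union. We normalize crossings so that Reidemeister moves II and III preserve the gradings. The terms of \eqref{eq:Pi} have quantum shifts $0,1,3,4$.

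\begin{lemma}\label{lem:Pi}
\begin{enumerate}
\item[(a)] Capping off the upper or lower ends of\/ $\Pi$ gives a contractible complex.
\item[(b)] Composing $\Pi$ with $\beta_{\pm1}$ gives $\Pi$, up to homotopy equivalence and shift.
\item[(c)] Up to homotopy equivalence, $\Pi$ slides over or under another strand.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A\otimes A=A[y]/(y^2+hy)$, where $y=x\otimes1+1\otimes x$. The map $m$ is the quotient by $y$, and $\Delta(1)=y+h$. So
\[
0\to A\xrightarrow{\Delta}A\otimes A\xrightarrow{y}A\otimes A\xrightarrow{m}A\to0
\]
is an exact sequence of free $A$-modules. This proves (a). Part (b) follows, because a crossing is the cone of a map between $\beta_0$ and $\e$.

For (c), let $G$ be the operation of adding a third strand on the right and conjugating by the braid that carries it across the other two. The complexes $G(\beta_0)$ and $G(\e)$ are equivalent, by moves of type II, to the same tangles with a strand added on the left. So $G(\Pi)$ is equivalent to a complex with these four terms, in the same degrees, and with differentials $G(s)$, $G(y)$, $G(s)$. These are non-zero because braid complexes are invertible.

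The saddle is the only non-zero morphism of its degree, so $G(s)=s$. The endomorphism $G(y)$ has degree $2$, so it is an $\F$-linear combination of $h$ and the dots on the three arcs. It is killed by $s$, and the only such non-zero combination is $y$.
\end{proof}

\subsection{Definition and invariance}

Let $D$ be a diagram of $K$ and let $M$ be an odd set. Thicken each edge of $M$ to a band in the plane of the diagram, and keep only the two sides of the band. At a vertex that meets $M$ once, join these two strands to the other two edges. At a vertex that meets $M$ three times, join the six strands as in the boundary of a thickened tripod. Insert one copy of $\Pi$ across each band.

The result is a complex of free $R_5$-modules. For an $R_5$-algebra $\cS$, we define $\HH(K,M;F_5\otimes\cS)$ to be the homology of its tensor product with $\cS$.

\begin{proposition}
Up to homotopy equivalence and an overall shift, this complex depends only on the isotopy class of $(K,M)$.
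\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Pi}(c) and the rotational symmetry of $\Pi$, the position of $\Pi$ along its band does not matter. Two diagrams of $K$ are related by Reidemeister moves, by passing a strand over or under a vertex, and by twisting two edges at a vertex \cite{Kauffman}.

Slide all the copies of $\Pi$ away from the site of such a move. The move then changes the doubled diagram by an isotopy of tangles, together with the insertion of half-twists in some of the bands. Each half-twist can be carried along its band to $\Pi$, where Lemma~\ref{lem:Pi}(b) absorbs it.
\end{proof}

If we replace each vertex that meets $M$ three times by a small triangle, we obtain a web $K^\triangle$ in which $M$ is a perfect matching. The doubled diagram is unchanged, so
\begin{equation}\label{eq:trunc}
\HH(K,M;F_5\otimes\cS)=\HH(K^\triangle,M;F_5\otimes\cS).
\end{equation}

\section{Zips and double points}

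\subsection{Zips}

Fix a ball $B$ with two upper and two lower marked points on its boundary. An \emph{exterior} $O$ is a labelled web in $S^3\setminus B$ that ends at these points in edges labelled $T$, and that has at least one vertex. We write $O[\beta_n]$, $O[\e]$ and $O[Z]$ for the closed webs obtained by filling $B$.

For now, the middle edge of $Z$ has an independent label $U$. Let $O_0$ be the pair of planar arcs that joins the two left points and the two right points. Let $O_\infty$ be the pair that joins the two upper points and the two lower points.

Let $g_n:\beta_n\to Z$ be the following foam. First zip the two strands together below the crossings. Then remove the crossings by an isotopy that turns the upper vertex.

\begin{lemma}\label{lem:zip}
Let $n=-1$ or $0$, and let $s:\beta_n\to\beta_{n+1}$ be the saddle in \eqref{eq:skein}. Then $g_{n+1}\circ s\simeq\tau_n\circ g_n$, where $\tau_n$ is a homotopy equivalence of $C(O[Z])$.
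\end{lemma}

\begin{proof}
The zip and the saddle take place in disjoint balls, so we may perform the zip first. The saddle then belongs to a skein triangle whose third term is $Z$ with $\e$ placed above it. In that web the middle edge of $Z$ is a bridge. Now apply (P1) and (P5).
\end{proof}

Suppose that the two right points are joined in $O$ by a trivial arc. Then $O[\beta_{\pm1}]$ are both isotopic to one web $K$. The web $O[\beta_0]$ is $K$ with a split circle, and $O[Z]$ is $K$ with a bigon inserted. Precomposing the lemma for $n=0$ with the birth of the circle gives
\begin{equation}\label{eq:bigon}
g_1\doteq b,
\end{equation}
where $b$ is the standard foam that creates the bigon.

In this situation the crossing change $\beta_{-1}\to\beta_1$ is a positive twist move, because the strands are coherently oriented along the kink. For the exterior $O_\infty$ they are oppositely oriented, and it is a negative twist move.

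\subsection{The homology of a theta graph}

Take $O=O_0\sqcup\theta$, and extend scalars to $\cR'=\cR[U^{\pm1}]$, continuing to write $V$ for the homology of the unknot. Since $p(T,T,U)=U\delta$, we put
\[
\rho=P+U\delta .
\]

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item[(a)] The ring $V/\rho V$ is a domain containing $\F[T^{\pm1},U^{\pm1}]$, and $P$ is non-zero in it.
\item[(b)] The map $g_1:V\to I(O[Z])$ is onto, with kernel $\rho V$.
\item[(c)] The image of $g_{-1}$ is $P\cdot I(O[Z])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The element $\rho$ is linear in $U$ with coprime coefficients, so it is prime. The quotient $\cR'/\rho$ has the same fraction field as $\cR$, with $U=P/\delta$. It remains to see that $x^2+Px+Q$ has no root in this field.

A root would lie in $\cR$, and would have degree exactly $1$ in $T$. Then $x^2+Px$ would have a non-zero term linear in $T$, and $Q$ has none.

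(b) By \eqref{eq:bigon} we may consider $b$ instead of $g_1$. The web $O[Z]$ is a split union of two theta graphs. Applying (P2) to each of them shows that $\rho$ annihilates $I(O[Z])$.

The class $b(1)$ is induced by the cone on the new theta graph, and $b(x)$ by the same foam with a dot. Since the cone is a quotient of a $4$-ball, its flat connections are unobstructed. They restrict diffeomorphically onto the critical manifold $SO(3)$. The moduli space of action $\kappa\in\frac14\Z_{\ge0}$ with limit $\alpha_i$ thus has dimension $8\kappa+3-i$. Hence $b(1)$ is a unit multiple of $\alpha_3$.

The cohomology class that defines a dot \cite[\S3]{KM-BN} restricts to $SO(3)$ as the pull-back of the generator of $H^2(S^2;\F)$ under the meridional holonomy. This pull-back is non-zero, and the local system is trivial over $SO(3)$. So $b(x)$ is a unit multiple of $\alpha_1$ plus a multiple of $\alpha_3$.

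It follows that $\alpha_1$ and $\alpha_3$ are cycles. The differential is therefore a $2\times2$ matrix $\mathsf A$ from $\langle\alpha_0,\alpha_2\rangle$ to $\langle\alpha_1,\alpha_3\rangle$. The homology is torsion, so $\mathsf A$ is injective and $b$ maps onto $I(O[Z])=\operatorname{coker}\mathsf A$. Since $b$ commutes with the dot operator, its kernel is an ideal containing $\rho$.

Suppose this ideal is larger than $\rho V$. By (a), the support of $\operatorname{coker}\mathsf A$ then has codimension at least $2$. That support is $\{\det \mathsf A=0\}$, so it is empty, and the complex is contractible.

To rule this out, set all the variables to $1$. There is a foam that merges the two theta graphs into one, by cancelling a vertex of the first against a vertex of the second. Its composite with the cone is isotopic to the product foam on $\theta$. So $b(1)$ is non-zero in homology with these coefficients, a contradiction.

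(c) By Lemma~\ref{lem:zip}, $g_{-1}\doteq g_1\circ s\circ s$. Here $s\circ s\doteq m\circ\Delta$, which is multiplication by $P$.
\end{proof}

\subsection{A crossing change next to a vertex}

Suppose that the two lower ends of a crossing meet at a vertex whose third edge has label $U$. By a rotation of the picture, what follows applies equally if the two upper ends do so. The crossing changes $f:\beta_{-1}\to\beta_1$ and $\bar f:\beta_1\to\beta_{-1}$ are now cobordisms between isotopic webs.

Take a $3$-ball that contains the crossing and the vertex. The boundary of its product with the time interval is a copy of $S^3$ that meets the foam in a standard theta graph. We call this hypersurface the \emph{neck}. Replacing its interior by a cone turns the cobordism into the trace of an isotopy.

The neck has a single critical point, which is irreducible and non-degenerate. Stretching it gives
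\[
f_\nu\simeq n_\nu\,\iota,\qquad \bar f_\nu\simeq\bar n_\nu\,\bar\iota\qquad(\nu=0,\epsilon),
\]
where $\iota$ and $\bar\iota$ are the equivalences induced by the isotopies. The scalars $n_\nu,\bar n_\nu\in\F[T^{\pm1},U^{\pm1}]$ count instantons on the piece inside the neck. They do not depend on the rest of the web.

\begin{lemma}\label{lem:scalars}
The element $n_0$ is a unit, and $n_\epsilon=Un_0$. For any $\xi$, we have $\bar n_0+\xi\bar n_\epsilon\doteq\delta$.
\end{lemma}

\begin{proof}
In the composite $g_1\circ f_\nu$ we may perform the zip first. The crossing change then lies next to the upper vertex of $Z$. So $g_1f_\nu=n_\nu g'$ on homology, where $g'\doteq g_{-1}$ is independent of $\nu$.

Take $O=O_0\sqcup\theta$, and identify $I(O[Z])$ with $\bar V=V/\rho V$. By (P2) and (P3), $f_0=\delta$ and $f_\epsilon=P$. Thus
\[
n_0\,g'=\delta\, g_1,\qquad n_\epsilon\, g'=P\,g_1=U\delta\, g_1 .
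\]
Since $\bar V$ is a domain and $g'\ne0$, we obtain $n_\epsilon=Un_0$.

Comparing images in the second equation, and using Lemma~\ref{lem:theta}(c), gives $n_\epsilon P\bar V=P\bar V$. So $n_\epsilon$ is a unit in $\bar V$. Over the algebraic closure of $\F$, the polynomial $P$ takes every value. Every point $(T,U)$ therefore lies under a point of the support of $\bar V$. Hence $n_\epsilon$ has no zeros, and it is a unit.

Finally, apply $f$ and then $\bar f$ at a vertex of the theta graph with labels $T,T,U$, treating $\xi$ as an indeterminate. The composite is a finger move. By (P2) and (P3),
\[
(\bar n_0+\xi\bar n_\epsilon)\,n_0\,(1+\xi U)\doteq\delta+\xi U\delta ,
\]
and we can cancel $1+\xi U$.
\end{proof}

From now on we put
\[
f=f_0+U^{-1}f_\epsilon:\beta_{-1}\to\beta_1,\qquad g=g_1:\beta_1\to Z,
\]
where $U$ is the label of the middle edge of $Z$. The lemma shows that the neck in $g\circ f$ contributes the scalar $n_0+U^{-1}n_\epsilon=0$.

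\section{The exact triangle}

\subsection{Families of metrics}

\begin{definition}
A \emph{pattern} in a ball is a finite directed tree whose nodes are tangles and whose arrows are products, skein saddles, $f$ or $g$. We require that there be no directed path of length three. We also require that each directed path of length two be either $(f,g)$ or a pair of consecutive saddles in \eqref{eq:skein}.
\end{definition}

Suppose we are given patterns in disjoint balls $B_1,\dots,B_k$, and a web outside them with at least one vertex. A choice $\ba$ of one node in each pattern determines a web $K_\ba$. Write $\ba\le\bb$ if there is a directed path from $a_i$ to $b_i$, possibly of length zero, for every $i$.

\begin{proposition}\label{prop:cube}
There is a differential $\sum_{\ba\le\bb}m_{\ba\bb}$ on $\bigoplus_\ba C(K_\ba)$ such that $m_{\ba\ba}=\partial$, and such that $m_{\ba\bb}$ is the cobordism map when $\ba$ and $\bb$ differ by a single arrow. The subquotient that belongs to a choice of subtrees is the complex of those smaller patterns. The homotopy type is independent of metrics and perturbations.
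\end{proposition}

\begin{proof}
This is the construction of \cite[\S\S6--7]{KM-unknot}, with new kinds of arrow. We recall it in order to check the one new boundary term.

Let $\ba<\bb$, and let $\ell_i\le2$ be the length of the path in $B_i$. Expand each $f$ into its two terms. The paths define a foam in a blow-up of $\R\times S^3$, which is a product outside $\R\times\bigcup B_i$.

If $\ell_i=1$, let the time at which the cobordism in $B_i$ occurs vary over $\R$. If $\ell_i=2$, the composite in $\R\times B_i$ contains a distinguished neck. For two saddles, it is a $3$-sphere that meets the surface in an unknot and cuts off a M\"obius band. For $(f,g)$, it is the neck in the proof of Lemma~\ref{lem:scalars}. In either case we use two parameters $(t_i,t_i')\in\R^2$. When $t_i'-t_i\ge1$, they are the times of the two cobordisms. As $t_i'-t_i\to-\infty$, the composite stays at time $(t_i+t_i')/2$ and its neck is stretched.

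Dividing by overall translation gives a family of metrics of dimension $\sum\ell_i-1$, which we compactify by broken metrics. Choose regular perturbations inductively over the faces. Let $m_{\ba\bb}$ be the weighted count of zero-dimensional parametrized moduli spaces.

Now count the ends of the one-dimensional moduli spaces. There is no bubbling. Broken trajectories, together with the faces where the metric breaks along a time slice, contribute
\[
\sum_{\ba\le\bc\le\bb}m_{\bc\bb}\,m_{\ba\bc}.
\]
In each remaining face of codimension one, a single neck is broken. A neck that cuts off a M\"obius band contributes zero, by the dimension count of \cite[\S7.2]{KM-unknot}; see also \cite[\S4.1]{KM-BN}.

For a neck in $(f,g)$, we use fixed data on the inner piece, and the same data on the outer piece for both terms of $f$. The zero-dimensional moduli spaces over the face are then products of zero-dimensional moduli spaces on the two pieces. The contribution is therefore a multiple of $n_0+U^{-1}n_\epsilon$, which is zero by Lemma~\ref{lem:scalars}. So the displayed sum vanishes.

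The statement about subtrees is clear from the construction. To compare two sets of choices, add one more ball whose pattern is a single product arrow, and use the two sets at its two nodes. This gives a filtered chain map that is a quasi-isomorphism on each $C(K_\ba)$.
\end{proof}

Filtering by the nodes in the other balls gives a principle that we use repeatedly:
\begin{quote}
$(*)$ If the complex of the pattern in one ball is acyclic for every choice of nodes in the others, then the total complex is acyclic.
\end{quote}

Let $X(O)$ be the complex of the pattern
\[
\beta_{-1}\xrightarrow{\ f\ }\beta_1\xrightarrow{\ g\ }Z
\]
with exterior $O$. Theorem~\ref{thm:triangle} follows once we show that $X(O)$ is acyclic when $U=T$ and $O$ is the split union of $\theta$ with an exterior labelled $T$.

\subsection{Four models}

Let $O_b$ be $O_0$ with a bigon inserted in the left arc. Let $O_Z$ be the planar exterior with two adjacent vertices, one joined to both upper points and the other to both lower points.

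\begin{lemma}\label{lem:models}
When $U=T$, the complex $X(O)$ is acyclic for each of the exteriors $O_0\sqcup\theta$, $O_\infty\sqcup\theta$, $O_b$ and $O_Z$.
\end{lemma}

\begin{proof}
For $O_0\sqcup\theta$, keep $U$ independent. The maps on homology are
\[
V\xrightarrow{\ \delta+U^{-1}P\ }V\xrightarrow{\ g\ }V/\rho V .
\]
This is a short exact sequence by Lemma~\ref{lem:theta}. So $X(O)$ is acyclic, and it remains so on setting $U=T$.

For $O_\infty\sqcup\theta$, the web $O[Z]$ has a bridge. The map $f$ is an isomorphism, because it is a negative twist move.

In the other two cases, $O[\beta_{\pm1}]$ are planar theta graphs and $O[Z]$ is the web $N$ of section~\ref{subsec:small}. Keep $U$ independent. Give the edges of the bigon in $O_b$ new labels $U_1,U_2$, and give the middle edge of $O_Z$ the new label $U_1$. Then $f$ is a scalar:
\[
f\doteq U\delta+p(T,U_1,U_2)\quad\text{for }O_b,\qquad\qquad f\doteq U+U_1\quad\text{for }O_Z .
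\]
The first formula follows from (P2) and (P3). The second follows from Lemma~\ref{lem:scalars}, applied at a vertex of $O_Z$. In both cases $f$ is a prime element that vanishes when all the labels are equal.

It suffices to prove acyclicity after localizing at each maximal ideal $\mathfrak m$ that contains the differences of the labels. Let $k$ be the residue field. We claim that $g$ is non-zero on homology with coefficients in $k$.

For $O_b$, we have $g\doteq b$ by \eqref{eq:bigon}. Follow $b$ by the foam that unzips one of the edges joining the two bigons of $N$. The seam of the composite is a zigzag, and straightening it gives an isotopy to the product foam. So $b$ has a left inverse. For $O_Z$, the time-reverse of this isotopy shows that $g_0$, followed by the collapse of a bigon, is the identity. Lemma~\ref{lem:zip} then gives $g\neq0$. Both composites are defined over $k$ because all the labels agree there. This proves the claim.

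Name the generators $c_0,c_1$ of $C(N)$ so that $g(1)=\gamma c_0$, and write $\partial c_1=d\,c_0$. By the claim, $\gamma$ is a unit in the local ring and $d\in\mathfrak m$.

The remaining component of the differential of $X(O)$ is a null-homotopy $j$ of $gf$. It has the form $j(1)=\lambda c_1$, and so
\[
d\,\lambda=\gamma f .
\]
Since $f$ is prime and $d$ is not a unit, $\lambda$ is a unit. Thus $(j,g)$ is an isomorphism from $\Cone(f)$ to $C(N)$, and $X(O)$ is acyclic.
\end{proof}

\subsection{Reduction to the models}

Set $U=T$, and call an exterior $O$ \emph{good} if $X(O)$ is acyclic. An exterior is good if it has a bridge cut by a sphere disjoint from $B$. There are two further ways to produce good exteriors.

\emph{Skein moves.} Place a skein triangle in a second ball. By (P5) and $(*)$, the total complex is acyclic. So if both resolutions of a crossing of $O$ are good, then $O$ is good.

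\emph{Excision.} Suppose a sphere disjoint from $B$ meets $O$ in three points. Let $O'$ be the result of collapsing the side away from $B$ to a vertex, and let $J$ be the closed web obtained by collapsing the other side. The proof of Proposition~\ref{prop:cube} applies with the excision cobordism as an extra arrow. It gives a filtered chain map $X(O')\otimes C(J)\to X(O)$, which is an equivalence by (P6). So if $O'$ is good, then $O$ is good. In proving that $O$ is good we may therefore:
\begin{enumerate}
\item[(E1)] delete a split closed component other than $\theta$, using a sphere around it and one vertex of $\theta$;
\item[(E2)] erase a bigon that bounds a disk and is adjacent to a further vertex of $O$, using a sphere around the bigon and that vertex;
\item[(E3)] delete $\theta$ if $O$ has another vertex, using a sphere around $\theta$ and that vertex.
\end{enumerate}

We now leave $\theta$ out of the notation. Draw $O$ in the upper half-plane, with $B$ at the left end of the boundary line. Let its four ends point upward in the order upper left, upper right, lower right, lower left. Drag each vertex of $O$ to the boundary line, passing over everything else, so that its three legs point upward. We call such a diagram \emph{flat} if it has no crossings. By skein moves, it suffices to prove that flat exteriors are good.

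\begin{lemma}\label{lem:flat}
A flat exterior with no circles, no loops, and no multiple edges between consecutive vertices is $O_0$, $O_\infty$ or $O_Z$.
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_l$ be the vertices from left to right; $l$ is even. Let $r_i$ be the number of edges at $w_i$ whose other end is to the right. As there are no loops or crossings, these are the rightmost $r_i$ legs. So $w_i$ and $w_{i+1}$ are joined by exactly $\min(r_i,3-r_{i+1})$ edges.

This number is at most $1$, so $r_i\ge2$ implies $r_{i+1}\ge2$. Since $r_l=0$, every $r_i$ is at most $1$.

Now count the edges crossing a vertical line as it moves to the right. Just after $B$ the count is at most $4$. It drops by $3-2r_i\ge1$ at $w_i$, and it drops by $3$ at $w_l$, ending at $0$. So either $l=0$, or $l=2$ and the counts are $4,3,0$. The first case gives $O_0$ or $O_\infty$, and the second gives $O_Z$.
\end{proof}

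\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
\emph{Step 1.} We first treat exteriors in which the two right points are joined by a trivial arc. We can keep that arc free of crossings, so we may assume that $O$ is flat. We use induction on the number of vertices.

Closed components of a flat exterior are split, and we delete them by (E1). A loop forces a bridge. If there is no loop and no multiple edge between consecutive vertices, then $O=O_0$ by Lemma~\ref{lem:flat}, and $O$ is good by Lemma~\ref{lem:models}.

Otherwise, two consecutive vertices form a bigon that bounds a face. If this bigon is adjacent to a further vertex, we erase it by (E2). The result is again flat and has fewer vertices. If it is not, both of its outer edges end on $B$, so $O=O_b$. This is good by (E3) and Lemma~\ref{lem:models}.

\emph{Step 2.} Let $O$ be any flat exterior, and argue by induction again. Closed components and loops are handled as before.

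Suppose that $O$ has a bigon bounding a face, and let $O'$ be the result of erasing it. Choose a ball $B'$ that meets $O$ in a copy of $Z$ whose middle edge is one side of the bigon. The other side is a trivial arc joining the two right points of $B'$. Place the pattern $(f,g)$ in both $B$ and $B'$. By Step~1, applied to $B'$, and by $(*)$, the total complex is acyclic. Filtered by the nodes in $B'$, it has graded pieces $X(O')$, $X(O')$ and $X(O)$. Since $O'$ is good by induction, so is $O$.

If there is no such bigon, then $O$ is $O_0$, $O_\infty$ or $O_Z$ by Lemma~\ref{lem:flat}. These are good by Lemma~\ref{lem:models}, using (E3) in the last case.
\end{proof}

\section{The spectral sequence}

\subsection{Resolving the matching}

Let $M$ be a perfect matching of $K$. Choose a diagram in which the edges of $M$ are short and uncrossed, and enclose each in a ball that meets $K$ in a copy of $Z$. In each of these balls we place the pattern
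\begin{equation}\label{eq:pattern}
\beta_0\to\e\to\beta_{-1}\xleftarrow{\ 1\ }\beta_{-1}\xrightarrow{\ f\ }\beta_1\xleftarrow{\ 1\ }\beta_1\to\e\to\beta_0 .
\end{equation}
The unnamed arrows are the saddles of \eqref{eq:skein}. We assign to the eight nodes the \emph{levels} $0,1,1,1,1,1,2,3$.

At each crossing of the diagram we place the saddle between the two resolutions, directed as in \eqref{eq:skein}, with levels $0$ and $1$. Add the graph $\theta$, and let $\mathbf C$ be the complex given by Proposition~\ref{prop:cube}.

\begin{proposition}\label{prop:abut}
The complex $\mathbf C$ is homotopy equivalent to $\Csharp(K;\Gamma)$.
\end{proposition}

\begin{proof}
In any one ball with the pattern \eqref{eq:pattern}, the first three nodes span a subcomplex and the last three span a quotient complex. Both are acyclic, by (P5) and $(*)$. So we may replace \eqref{eq:pattern} by the single arrow $f$.

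The pattern $(f,g)$ is acyclic in every exterior by the proof of Theorem~\ref{thm:triangle}. By $(*)$, we may then replace the arrow $f$ by the single node $Z$. In the same way, (P5) lets us replace each saddle at a crossing by the crossing itself. Doing this one ball at a time leaves $\Csharp(K;\Gamma)$.
\end{proof}

\subsection{The $E_2$ page}

Filter $\mathbf C$ by the sum of the levels. No arrow lowers a level, so the associated graded complex splits according to the levels in the individual balls.

At level $1$ of \eqref{eq:pattern}, the four nodes $\beta_{\pm1}$ span a subcomplex. It is acyclic because of the two product arrows, and the quotient is the node $\e$. So each ball around an edge of $M$ contributes $\beta_0,\e,\e,\beta_0$ at levels $0,1,2,3$. The $E_1$ page is therefore the sum of the groups $\Isharp$ of the planar unlinks that appear in the definition of $\HH(\bar K,M;F_5)$.

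A component of $d_1$ raises the level in just one ball. To compute it, we may first divide out these acyclic subcomplexes in the other balls. We find that each component is a saddle map, except for the one from level $1$ to level $2$. Following the zigzag in \eqref{eq:pattern} shows that this component is the composite
\[
z:\ \e\xrightarrow{\ s\ }\beta_{-1}\xrightarrow{\ f\ }\beta_1\xrightarrow{\ s\ }\e .
\]

Orient all the planar unlinks by a checkerboard coloring of the complement of the diagram outside the balls. Every saddle between them is then an oriented cobordism, so by (P4) it acts as $m$ or $\Delta$. For a ball around an edge of $M$, let $x'$ and $x''$ be the dot operators at an upper and a lower point of its boundary. Thus $y=x'+x''$.

\begin{lemma}\label{lem:z}
For each such ball there is a unit $u\in V$ such that $z=u(x')\,y$ in every resolution of the other balls.
\end{lemma}

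\begin{proof}
Since $d_1^2=0$, the composite of $z$ with the adjacent saddle on either side is zero. Suppose that the two arcs of $\e$ lie on the same circle. Then the saddle $\beta_0\to\e$ is a multiplication, which is onto, so $z=0$. In this case $y=0$ as well.

Suppose instead that they lie on different circles. The map $z$ commutes with all the dot operators, because the dots can be placed outside the ball. So it is multiplication by $z(1)$. It also commutes with the births of the other circles. Hence $z(1)$ lies in the factor $V\otimes V$ of our two circles, and it can be computed in the exterior $O_\infty\sqcup\theta$.

We have $V\otimes V=V[y]/(y^2+Py)$, and $m$ is the quotient by $y$. Since $m\circ z=0$, it follows that $z=u(x')\,y$ for some $u\in V$.

In the exterior $O_\infty\sqcup\theta$, the $E_1$ page of the pattern \eqref{eq:pattern} is
\[
V\xrightarrow{\ \Delta\ }V\otimes V\xrightarrow{\ uy\ }V\otimes V\xrightarrow{\ m\ }V .
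\]
Its homology is zero at level $0$, and is $yV/uyV\cong V/uV$ at level $2$. No later differential can enter or leave level $2$. By Proposition~\ref{prop:abut}, the abutment is the instanton homology of $O_\infty[Z]$, which has a bridge. So $V/uV=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each ball around an edge of $M$, multiply the summands of $E_1$ at levels $2$ and $3$ by $u(x')^{-1}$. The operator $x'$ commutes with every component of $d_1$. So this automorphism replaces $z$ by $y$ and changes nothing else.

The complex $(E_1,d_1)$ is thus the complex of section~\ref{sec:comb}, tensored with $\cR$. At the crossings, the saddles run in the direction opposite to Khovanov's, as in \cite[\S6.4]{KM-BN}. This accounts for the mirror image. The filtration is finite, and Proposition~\ref{prop:abut} identifies the abutment.

For a base change, tensor the filtered complex $\mathbf C$ with $\cS$. Its graded pieces are homotopy equivalent to free modules with zero differential, so $(E_1,d_1)$ is tensored with $\cS$. The equivalence of Proposition~\ref{prop:abut} is also preserved.
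\end{proof}

\subsection{Odd sets of edges}

\begin{lemma}\label{lem:trunc}
If $K'$ is obtained from $K$ by replacing a vertex with a small triangle, then
\[
\Csharp(K';\Gamma)\simeq\Csharp(K;\Gamma)\otimes\Cone(\delta).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:triangle} with one side of the triangle as the middle edge of $Z$. We may suppose that the third vertex of the triangle is joined to the two right points of the ball. The webs $K_\pm$ are then copies of $K$ with a crossing next to that vertex.

A quarter-turn of the diagram puts the vertex below the crossing and interchanges $\beta_1$ with $\beta_{-1}$. So the map in the theorem is the crossing change called $\bar f$ in Lemma~\ref{lem:scalars}. By that lemma, it is homotopic to $\delta$ times a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Apply Theorem~\ref{thm:main} to $(K^\triangle,M)$. The $E_2$ page is identified by \eqref{eq:trunc}, and the abutment by $r(M)$ applications of Lemma~\ref{lem:trunc}. If $\sigma(T_0)=1$, then $\sigma(\delta)=0$, and each cone doubles the homology.
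\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
The inequality follows at once from Theorem~\ref{thm:all}. For the planar theta graph, the combinatorial complex is
\[
A\otimes A\xrightarrow{m}A\xrightarrow{0}A\xrightarrow{\Delta}A\otimes A,
\]
and its homology over $\F$ has dimension $4$.

Now let $K$ be any embedded theta graph. By Lemma~\ref{lem:theta}, the complex of a split union of two planar theta graphs is equivalent to $\Cone(\rho:V\to V)$. Its homology with constant coefficients therefore has dimension $4$. So (P6) gives $\dim\Isharp(K;\F)=4\dim I(K;\F)$.

By the two triangles \eqref{eq:skein}, the parity of $\dim I(K;\F)$ is unchanged by crossing changes. It is odd for the planar graph, so it is always odd. Hence
\[
\dim\HH(\bar K,M;\F)\ge\dim\Isharp(K;\F)\ge4 .
\]
Xie proves that $\dim\Isharp(K;\F)=4$ only if $K$ is planar \cite[Theorem~1.4]{Xie}. Applying this to the mirror image completes the proof.
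\end{proof}

\end{document}
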